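\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb, amsmath}

\DeclareMathOperator\row{Row}
\DeclareMathOperator\col{Col}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}
\title{The structure of noetherian exact semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{exact semirings; quasi-Frobenius rings; Morita duality; tropical semiring}
\subjclass[2020]{16Y60, 16L60, 15A80}

\begin{abstract}
We determine the structure of the exact semirings that are noetherian on one side, and in particular of all finite exact semirings. A right noetherian right exact semiring is noetherian and self-injective on both sides. Up to Morita equivalence, such semirings are precisely those with a dualising element, which combines an anti-automorphism of a finite lattice with a duality of modules over an artinian ring. We deduce a description of the kernels of matrices, and characterise the finite semirings over which row and column spaces always have equal size. We also answer a question of Wilding by showing that the semiring of subsets of a monoid is exact only if the monoid is a group, and we give a four-dimensional tropical algebra that is exact on just one side.
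\end{abstract}

\maketitle

\section{Introduction}
A semiring $S$ is \textit{right exact} if linear functions on finitely generated submodules of $S^{m\times1}$ always extend to $S^{m\times 1}$, and \textit{exact} if the same also holds on the left. Wilding, Johnson and Kambites \cite{WJK} isolated this property in order to explain why linear algebra over the tropical semiring resembles linear algebra over a field. Their examples have two apparently unrelated sources: self-injective rings, and idempotent semirings with an order-reversing involution. They asked how far exactness is from self-injectivity, and what the kernels of matrices look like. They doubted that exactness alone could give a common description of kernels.

For rings, exactness is FP-injectivity \cite{JN,Shi}, and the basic structure theorem goes back to Nakayama, Ikeda and Eilenberg: a right noetherian right exact ring is quasi-Frobenius, and so is artinian and self-injective on both sides (see \cite{NY}). Much less is known for semirings. Johnson and Nam \cite{JN} proved that exactness is Morita invariant, and showed that the semiring analogue of the Faith--Menal conjecture fails. Shitov \cite{Shi} proved that a semifield is exact if and only if it is a division ring or is idempotent, and raised the problem of treating general semirings. He also records that an exact semiring need not be a product of a ring and an idempotent semiring, by an example from \cite{AIKN}.

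In this article we solve that problem for right noetherian semirings. We prove that right exactness then implies self-injectivity and the noetherian condition on both sides, that every finitely generated module embeds in a free module, and that the semiring is Morita equivalent to one with a \textit{dualising element}. The last condition is also sufficient. For rings it reduces to self-injectivity, and for idempotent semirings to a version of the involution in \cite{WJK} that need not have order two. Thus in the noetherian case the two sources of examples in \cite{WJK} are the extreme cases of one construction, which accounts for every exact semiring.

The classical proof does not apply directly. Over a ring, Baer's criterion immediately turns exactness into self-injectivity. Over a semiring, congruences are not determined by submodules, and exactness says nothing directly about modules that do not embed in free modules. We get round this by constructing a matrix that forces the basic projective modules to be subdirectly irreducible. A counting argument, modelled on the Nakayama permutation, then shows that each of them contains every additive idempotent of a suitable injective module. Only at that point does Baer's argument become available.

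Section~\ref{sec_prelim} fixes notation. Section~\ref{sec_chain} derives finiteness properties from the noetherian condition, and Section~\ref{sec_local} studies the basic projective modules. The main results are Theorem~\ref{thm_main} in Section~\ref{sec_inj} and Theorem~\ref{thm_class} in Section~\ref{sec_dual}. Section~\ref{sec_kernels} applies them to kernels, row spaces and column spaces. Section~\ref{sec_beyond} leaves the noetherian setting: it answers Wilding's question on Boolean monoid semirings, and shows that left-right symmetry fails for finite-dimensional tropical algebras. Section~\ref{sec_remarks} says what remains open.

\section{Preliminaries}
\label{sec_prelim}
Our semirings have an absorbing zero and an identity $1\neq0$. Modules have a zero, are unital, and are right modules unless we say otherwise. We write $\row(A)$ and $\col(A)$ for the row and column spaces of $A\in S^{m\times n}$, and $M^*$ for $\Hom_S(M,S)$. The \textit{kernel} $\Ker\row(A)$ is the congruence $\{(v,v'):Av=Av'\}$ on $S^{n\times1}$.

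By \cite[Section~3]{WJK}, or \cite[Theorem~2.1]{Shi}, right and left exactness are equivalent respectively to the following conditions on all $A\in S^{m\times n}$.
\begin{enumerate}
\item[(E1)] If $x\in S^{1\times n}$ and $Av=Av'$ always implies $xv=xv'$, then $x\in\row(A)$.
\item[(E2)] If $y\in S^{m\times1}$ and $uA=u'A$ always implies $uy=u'y$, then $y\in\col(A)$.
\end{enumerate}
Condition (E1) says that the natural embedding $\row(A)\to\col(A)^*$ is bijective, and (E2) says the same of $\col(A)\to\row(A)^*$.

We call $S$ \textit{right noetherian} if every submodule of every $S^{m\times1}$ is finitely generated. Finite semirings and right noetherian rings are examples. A module is \textit{injective} if linear functions into it extend along all embeddings.

Shitov \cite[Corollary~2.2]{Shi} showed that a semiring exact on either side is \textit{additively regular}: it has an element $n$ with $1+1+n=1$. For the rest of this section $S$ is additively regular. Every module $M$ is then a semilattice of abelian groups under addition, as follows. Put $z=1+n$, and for $m\in M$ put $m^0=mz$ and $-m=mn+m^0$. The set $M^0=Mz$ consists of the \textit{idempotents} of $M$, by which we always mean the elements with $l+l=l$. It is ordered by $l\leq l'$ if $l+l'=l'$. For $l\in M^0$ the set
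\[
M_l=\{m\in M:m^0=l\}
\]
is a group with zero $l$, and $(ms)^0=m^0s=ms^0$ for all $s\in S$. We write
\[
E=S^0\qquad\text{and}\qquad R=S_z.
\]
Then $E$ is an idempotent semiring with identity $z$, and $R$ is a ring (possibly zero) with identity $1$ and zero $z$. Each $M_l$ is a right $R$-module. To avoid confusion, an element $\varepsilon\in S$ with $\varepsilon^2=\varepsilon$ will be called a \textit{projection}.

Given a right $R$-module $U$, let $D_U(M)$ be the set of additive functions $\phi\colon M\to U\cup\{\infty\}$ with $\phi(0)=0$ and $\phi(mr)=\phi(m)r$ for $r\in R$. Here $\infty$ absorbs both sums and scalars. The same definition with $\mathbb Z$ in place of $R$ and $U=\mathbb Q/\mathbb Z$ gives the \textit{character dual} $M^+$, which depends only on the addition of $M$.

If $M^0$ is finite then each $\phi$ has a \textit{level}, namely the largest $l\in M^0$ with $\phi(l)=0$. We have $\phi(m)=\phi(m+l)\neq\infty$ if $m^0\leq l$, and $\phi(m)=\infty$ otherwise. So $\phi$ is specified by its level $l$ together with an arbitrary linear function $M_l\to U$. In particular the idempotents of $M^+$ correspond, in reverse order, to those of $M$, and $|M^+|=|M|$ when $M$ is finite.

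We make $D_U(S)$ and $S^+$ into right modules by $(\phi s)(w)=\phi(sw)$. Evaluation at $1$ gives bijections
\begin{equation}
\label{eq_adj}
\Hom_S\bigl(M,D_U(S)\bigr)\cong D_U(M)\qquad\text{and}\qquad\Hom_S(M,S^+)\cong M^+.
\end{equation}
This way of producing injective modules is standard (compare \cite{Kat}); we record what we need.

\begin{proposition}
\label{prop_dual}
Let $S$ be additively regular.
\begin{enumerate}
\item The module $S^+$ is injective, as is $D_U(S)$ whenever $U$ is injective.
\item If $M^0$ is finite then $M^+$ separates the points of $M$. If also $N$ is a submodule and $y\in M\setminus N$, then there are two elements of $M^+$ that agree on $N$ and differ at $y$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By \eqref{eq_adj} we must extend $\phi\in D_U(N)$ to a module $M\supseteq N$. The set $I=\{l\in N^0:\phi(l)=0\}$ is directed, and $\phi$ induces a linear function on the direct limit of the $N_l$ over $l\in I$, taken along the maps $m\mapsto m+l'$. This limit embeds in the direct limit of the $M_l$, so the function extends to some $\chi$ on the latter. Send $m\in M$ to $\chi(m+l)$ if $m^0\leq l$ for some $l\in I$, and to $\infty$ otherwise. The proof for $S^+$ is the same.

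(2) Elements of different groups $M_l$ are separated by a choice of level, and elements of the same group by a character. For the second claim put $l=y^0$, and let $l'$ be the largest idempotent of $N$ below $l$. If $l'\neq l$, use the trivial characters at levels $l$ and $l'$. If $l'=l$, use the trivial character at level $l$ and a character of $M_l$ that kills $N_l$ but not $y$.
\end{proof}

\section{Chain conditions}
\label{sec_chain}
Throughout Sections~\ref{sec_chain} and~\ref{sec_local}, $S$ is right noetherian and right exact.

\begin{proposition}
\label{prop_finite}
The semiring $E$ is finite, the ring $R$ is right artinian, and each $S_e$ has finite length as a right $R$-module.
\end{proposition}
\begin{proof}
In proving that $E$ is finite we may assume $z\neq0$. Given a sequence $e_1,e_2,\dotsc$ in $E$, one of the columns $(z,e_n)^{\mathrm T}$ is a combination of the earlier ones. So there are $s_i\in E$ with
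\begin{equation}
\label{eq_chain}
\sum_{i<n}s_i=z\qquad\text{and}\qquad\sum_{i<n}e_is_i=e_n.
\end{equation}
If the sequence is increasing this gives $e_n\leq e_{n-1}$, and if it is decreasing it gives $e_n\geq e_{n-1}$. Hence $E$ satisfies both chain conditions.

Call $p$ a \textit{coatom} if it is maximal subject to $p<z$. If $a,b\leq z$ and $a,b\nleq p$ then $z=(a+p)(b+p)\leq ab+p$, so $ab\nleq p$. Since $ab\leq a$ and $ab\leq b$, the set $\{a\leq z:a\nleq p\}$ has a least element $f_p$, and $f_p^2=f_p$. There are only finitely many coatoms. For if the $e_i$ in \eqref{eq_chain} were distinct coatoms then $s_i\nleq e_n$ for some $i$, whence $e_is_i\nleq e_n$, which is absurd. The sum of the $f_p$ lies below no coatom, so it equals $z$.

For any sequence in $Ef_p$, some $s_i$ in \eqref{eq_chain} satisfies $s_i\geq f_p$, and then $e_n\geq e_if_p=e_i$. Thus $Ef_p$ has no infinite antichain, and by Ramsey's theorem it is finite. Since $e=\sum_pef_p$ for all $e\in E$, it follows that $E$ is finite.

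Next take $h_1,h_2,\dotsc\in S_e$, and write $(z,h_n)^{\mathrm T}=\sum_{i<n}(z,h_i)^{\mathrm T}s_i$ for some $n$. Then $s_i^0\leq z$, so $s_i+z\in R$, and $h_n=\sum_{i<n}h_i(s_i+z)$ in $S_e$. Hence each $S_e$, including $R$ itself, is a noetherian right $R$-module.

Let $r\in R$. Left multiplication by $r$ is an endomorphism of each of the finitely many modules $S_e$. So for large $n$ the equation $r^{n+1}s=r^{n+1}s'$ implies $r^ns=r^ns'$. By (E1) we have $r^n=ur^{n+1}$ for some $u\in S$, and comparing idempotent parts shows that $u\in R$. It follows that the Jacobson radical of $R$ is nil, and hence nilpotent by Levitzki's theorem. It also follows that, modulo the radical, every regular element is left invertible and so is a unit. By Goldie's theorem this quotient ring is semisimple. The Hopkins--Levitzki theorem now shows that $R$ is right artinian, so each $S_e$ has finite length. (See \cite{Lam1,Lam2} for these three theorems.)
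\end{proof}

Suppose $\pi\colon F\to M$ is a surjective linear function and $F^0$ is finite. Then $M_l=\pi(F_{l'})$, where $l'$ is the largest idempotent sent to $l$. Proposition~\ref{prop_finite} therefore shows that
\[
\ell(M)=\sum_{l\in M^0}\bigl(1+\operatorname{length}_RM_l\bigr)
\]
is finite for every finitely generated module $M$. Moreover $\ell$ decreases strictly on passing to a proper submodule or a proper quotient. Thus $M$ satisfies both chain conditions on submodules and on congruences, and an endomorphism of $M$ is injective if and only if it is surjective.

\section{Local projections}
\label{sec_local}
A non-zero projection $\varepsilon$ is \textit{local} if, whenever $\varepsilon$ is a finite sum of elements of $\varepsilon S\varepsilon$, one of the summands is a unit of $\varepsilon S\varepsilon$. It is enough to check sums of two elements. Projections $\varepsilon$ and $\eta$ are \textit{equivalent} if $\varepsilon S\cong\eta S$, that is, if $\varepsilon=ab$ and $\eta=ba$ for some $a\in\varepsilon S\eta$ and $b\in\eta S\varepsilon$.

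\begin{proposition}
\label{prop_local}
There are finitely many equivalence classes of projections. A non-zero projection $\varepsilon$ that is not local lies in the two-sided ideal generated by the projections $\eta$ with $\ell(\eta S)<\ell(\varepsilon S)$. Hence $1$ lies in the ideal generated by the local projections.
\end{proposition}
\begin{proof}
The projections with idempotent part $e$ lie in $S_e$, which is a ring (perhaps without identity) if $e^2=e$. Adjoining $R$ gives a unital ring $R\oplus S_e$ in which $S_e$ is an ideal. This ring is right artinian by Proposition~\ref{prop_finite}, so its projections fall into finitely many classes. Elements that make two projections of $S_e$ equivalent lie in $S_e$. As $E$ is finite, the first claim follows.

Let $a$ be a non-unit of $\varepsilon S\varepsilon$. For large $n$, left multiplication by $a$ is bijective on $a^nS$. So $a^nS$ is a retract of $S$, say $a^nS=\eta S$ with $\eta$ a projection. It is a proper submodule of $\varepsilon S$, so $a^n$ lies in the ideal described.

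Now suppose that $\varepsilon=a+b$ with $a$ and $b$ non-units. By induction on $n$,
\[
\varepsilon=a^n+c,\qquad\text{where }c=(\varepsilon+a+\dotsb+a^{n-1})b.
\]
The element $c$ is a non-unit, because $b$ is not injective on $\varepsilon S$. In the same way $\varepsilon=c^m+(\varepsilon+c+\dotsb+c^{m-1})a^n$, and for large $m$ and $n$ both terms lie in the ideal. The last claim follows by induction on $\ell(\varepsilon S)$.
\end{proof}

A module is \textit{subdirectly irreducible} if it has a least non-trivial congruence, called its \textit{monolith}. The next proposition replaces the fact that an indecomposable injective module over a ring is uniform.

\begin{proposition}
\label{prop_swap}
If $\varepsilon$ is local then $\varepsilon S$ is subdirectly irreducible.
\end{proposition}
\begin{proof}
If not, the descending chain condition gives non-trivial congruences $\theta_1,\dotsc,\theta_k$ on $\varepsilon S$ with trivial intersection. Choose $(t_i,t_i')\in\theta_i$ with $t_i\neq t_i'$, and put
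\[
x=\begin{bmatrix}\varepsilon&t_1&t_1'&\cdots&t_k&t_k'\end{bmatrix}.
\]
Let $A$ be the matrix whose $i$th row $A_i$ is obtained from $x$ by interchanging the entries $t_i$ and $t_i'$. Then $(A_iv,xv)\in\theta_i$ for every column $v$. So if $Av=Av'$ then $(xv,xv')$ lies in every $\theta_i$, and $xv=xv'$. By (E1) we have $x=\sum_ir_iA_i$, and we may take $r_i\in\varepsilon S\varepsilon$.

The first entry gives $\sum_ir_i=\varepsilon$, so some $r=r_i$ is a unit of $\varepsilon S\varepsilon$. Write $q$ for the sum of the other $r_j$, and write $t=t_i$ and $t'=t_i'$. Then
\[
rt'+qt=t=rt+qt\qquad\text{and}\qquad rt+qt'=t'.
\]
Now $r^0\leq\varepsilon^0$, and $r^0$ is a unit of the finite monoid $\varepsilon E\varepsilon$. So some positive power of $r^0$ equals $\varepsilon^0$, and that power is at most $r^0$. Hence $r^0=\varepsilon^0$. The displayed equations now show that $t$ and $t'$ have the same idempotent part $l$, and that $rt,rt'\in S_l$. Cancelling $qt+l$ in the group $S_l$ gives $rt'=rt$. Thus $t'=t$, a contradiction.
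\end{proof}

Let $Y$ be a finitely generated subdirectly irreducible module with monolith $\mu$. A projection $\eta$ \textit{detects} $\mu$ if $a\eta\neq b\eta$ for some $(a,b)\in\mu$. We call $\eta$ a \textit{type} of $Y$ if it detects $\mu$ and $\ell(\eta S)$ is as small as possible. Types exist because $1$ detects $\mu$, and any projection equivalent to a type is a type. Every type is local: otherwise, by Proposition~\ref{prop_local}, a projection with smaller $\ell$ would detect $\mu$.

For a projection $\eta$ we write $R_\eta=\eta S\eta\cap S_{\eta^0}$. This is a ring with identity $\eta$ and zero $\eta^0$. If $\eta$ is local and $\eta\neq\eta^0$ then $R_\eta$ is a local ring.

\begin{proposition}
\label{prop_type}
Let $Y$ and $Y'$ be finitely generated subdirectly irreducible modules of the same type $\eta$. Then $Y$ embeds in $(S\eta)^+$. Moreover there is an embedding of a submodule of $Y$ into $Y'$ such that every linear extension of it to $Y$ is injective.
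\end{proposition}
\begin{proof}
Choose distinct $a,b\in Y\eta$ with $(a,b)\in\mu$, and $d\in Y^+$ with $d(a)\neq d(b)$ and $d(a)\neq\infty$. We may assume that $d(y)=d(y\eta)$ for all $y$. The linear function
\[
j\colon Y\to(S\eta)^+,\qquad j(y)(w)=d(yw),
\]
separates $a$ from $b$, so it is injective. Let $u$ be the largest idempotent of $Y\eta$ with $d(u)=0$. For $y\in Y\eta$ we then have $d(y)\neq\infty$ if and only if $y^0\leq u$. We claim that for $w\in\eta E\eta$,
\begin{equation}
\label{eq_stab}
uw\leq u\quad\Leftrightarrow\quad w\leq\eta^0.
\end{equation}
Let $w_1$ be the largest element of $\eta E\eta$ with $uw_1\leq u$. Then $w_1\geq\eta^0$ and $w_1^2=w_1$, so $\eta'=\eta+w_1$ is a projection in $\eta S\eta$. For $y\in Y\eta$ we have $d(y\eta')=d(y)+d(y^0w_1)=d(y)$. So $\eta'$ detects $\mu$, and minimality gives $\eta'S=\eta S$. Hence $\eta'=\eta$ and $w_1=\eta^0$, which proves \eqref{eq_stab}.

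Adding $u-a$ to the pair $(a,b)$ gives $(u,g)\in\mu$, where $g\in Y\eta$, $g^0\geq u$ and $g\neq u$. In each of two cases we now find a submodule of $Y$ that contains a non-trivial pair of $\mu$, and whose isomorphism class depends only on $\eta$.

\textit{Case 1: $g^0=u$.} Here $Y\eta$ contains a non-idempotent element, so $\eta\neq\eta^0$. The set $H=\{h\in Y\eta\cap Y_u:(u,h)\in\mu\}$ is a non-zero $R_\eta$-module. By \eqref{eq_stab}, any $R_\eta$-submodule $H'$ of $H$ is the intersection of $Y\eta\cap Y_u$ with the $S$-submodule that $H'$ generates. So $H$ is artinian, and we may choose $g$ afresh so that $gR_\eta$ is simple. The annihilator of $g$ in $R_\eta$ is then the radical of $R_\eta$.

For $w\in\eta S\eta$, \eqref{eq_stab} shows that $d(gw)=\infty$ if $w^0\nleq\eta^0$, and that otherwise $d(gw)=d\bigl(g(w+\eta^0)\bigr)\neq\infty$. Since $j$ is injective, elements $s,s'\in\eta S$ satisfy $gs=gs'$ if and only if one of the following holds for each $y\in S\eta$:
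\begin{itemize}
\item neither $(sy)^0$ nor $(s'y)^0$ is below $\eta^0$;
\item both are below $\eta^0$, and $sy+\eta^0$ and $s'y+\eta^0$ agree modulo the radical of $R_\eta$.
\end{itemize}
So $gS$ is a quotient of $\eta S$ by a congruence that depends only on $\eta$. It contains both $g$ and $u=gz$.

\textit{Case 2: $g^0>u$.} We have $(u,g^0)\in\mu$. Let $u'$ be minimal among the idempotents of $Y\eta$ with $u<u'\leq g^0$. Then $(u,u')\in\mu$. Suppose that $w\in\eta E\eta$ satisfies $w\leq\eta^0$ and $u'w\nleq u$. By minimality $u+u'w=u'$, and hence $u+u'w^n=u'$ for all $n\geq1$. Choose $n$ so that $w^n$ is a projection. Since $uw^n\leq u$ and $u'w^n\nleq u$, it detects $\mu$. Therefore $\eta=w^n\leq w\leq\eta^0$.

Taking $w=\eta^0$ shows that $\eta=\eta^0$, so $\eta S\eta=\eta E\eta$. Together with \eqref{eq_stab}, the previous paragraph shows that $u'w\leq u$ if and only if $w<\eta$. Thus $j(u)$ is zero at $y$ when $\eta y\leq\eta$, and $j(u')$ is zero at $y$ when $\eta y<\eta$. Both functions are $\infty$ elsewhere. Hence the isomorphism class of $uS+u'S$ depends only on $\eta$.

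Which case occurs is decided by whether $\eta=\eta^0$. So the submodule found in $Y$ is isomorphic to the one found in $Y'$. An extension of this isomorphism to $Y$ separates a pair in $\mu$, and so is injective.
\end{proof}

\section{Self-injectivity}
\label{sec_inj}
\begin{theorem}
\label{thm_main}
Let $S$ be a right noetherian right exact semiring. Then $S$ is left noetherian, and is exact and self-injective on both sides. It has finitely many idempotents, and every finitely generated left or right module embeds in a finitely generated free module.
\end{theorem}
\begin{proof}
Let $\varepsilon_1,\dotsc,\varepsilon_k$ represent the classes of local projections, and put $X_i=\varepsilon_iS$. By Proposition~\ref{prop_local} we can write
\begin{equation}
\label{eq_one}
1=\sum_\alpha a_\alpha\varepsilon_{i_\alpha}b_\alpha,
\end{equation}
so $S$ is a retract of a finite product of copies of the $X_i$. Each $X_i$ is a retract of $S$. Hence every linear function from a submodule of $S^{m\times1}$ to $X_i$ extends to $S^{m\times1}$.

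\textit{Step 1: a permutation.} By Proposition~\ref{prop_swap}, each $X_i$ has a type $\varepsilon_{\nu(i)}$. If $\nu(i)=\nu(j)$ then the extension property and Proposition~\ref{prop_type} embed $X_i$ in $X_j$, and $X_j$ in $X_i$. Comparing values of $\ell$ gives $X_i\cong X_j$, so $i=j$. Thus $\nu$ is a permutation.

\textit{Step 2: counting idempotents.} Regard $X_i$ as a submodule of $J_i=(S\varepsilon_{\nu(i)})^+$. The module $J_i$ is a retract of $S^+$, so it is injective. Put $c(i,j)=|\varepsilon_iE\varepsilon_j|$. Since $X_i\varepsilon_j\subseteq J_i\varepsilon_j=(\varepsilon_jS\varepsilon_{\nu(i)})^+$, counting idempotents gives
\[
c(i,j)\leq c\bigl(j,\nu(i)\bigr).
\]
The map $(i,j)\mapsto(j,\nu(i))$ permutes the pairs of indices, so summing over all pairs shows that equality always holds. Hence $J_i^0\varepsilon_j=X_i^0\varepsilon_j$ for all $j$, and \eqref{eq_one} gives $J_i^0=X_i^0$.

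\textit{Step 3: each $X=X_i$ is a retract of $J=J_i$.} By Zorn's lemma, choose a linear retraction $\rho\colon M\to X$, with $X\subseteq M\subseteq J$, that cannot be extended. Let $\phi\in J$. The set
\[
N=\{(y,s)\in X\times S:y+\phi s\in M\}
\]
is a submodule of $S^{2\times1}$. It contains $X\times\{0\}$, and by Step~2 it contains $(0,z)$. Extending the function $(y,s)\mapsto\rho(y+\phi s)$ from $N$ to $S^{2\times1}$, we obtain $x\in X$ with $x^0=\phi^0$ and
\[
\rho(y+\phi s)=y+xs\qquad\text{for all }(y,s)\in N.
\]
We claim that $m+\phi s\mapsto\rho(m)+xs$ is well defined on $M+\phi S$. Suppose $m+\phi s=m'+\phi s'$, and let $l\in X$ be the idempotent part of this element. Then $l+\phi(s-s')=l+m'-m\in M$, so
\[
l+x(s-s')=l+\rho(m')-\rho(m).
\]
Both $\rho(m)+xs$ and $\rho(m')+xs'$ lie in the group $X_l$, so this equation shows that they are equal. By maximality $\phi\in M$. Hence $M=J$, each $X_i$ is injective, and $S$ is right self-injective.

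\textit{Step 4: embeddings in free modules.} A finitely generated subdirectly irreducible module has type $\varepsilon_{\nu(i)}$ for some $i$, because $\nu$ is surjective. By Proposition~\ref{prop_type} and Step~3 it embeds in $X_i$. By the chain conditions on congruences, every finitely generated module embeds in a finite product of subdirectly irreducible quotients. So it embeds in some $S^{m\times1}$.

\textit{Step 5: the other side.} Let $y\in S^{m\times1}\setminus\col(A)$. By Proposition~\ref{prop_dual} and \eqref{eq_adj}, there are linear functions $\alpha,\alpha'\colon S^{m\times1}\to S^+$ that agree on $\col(A)$ and differ at $y$. Their images generate a finitely generated module. By Step~4, some linear function from this module to $S$ separates $\alpha(y)$ from $\alpha'(y)$. Composing gives rows $u,u'$ with $uA=u'A$ and $uy\neq u'y$. So $S$ is left exact.

By (E1), a strictly ascending chain of row spaces in $S^{1\times n}$ would have a strictly descending chain of kernels. This is impossible, so $S$ is left noetherian. Steps 1--4 now apply to the opposite semiring.
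\end{proof}

\section{Dualising elements}
\label{sec_dual}
We now describe the semirings in Theorem~\ref{thm_main}.

\begin{definition}
Let $S$ be additively regular with $E$ finite, and let $\delta\in E$. For $e\in E$, let $\overline e$ be the largest idempotent with $e\overline e\leq\delta$. We call $\delta$ \emph{dualising} if the following conditions hold.
\begin{enumerate}
\item[(D1)] The function $e\mapsto\overline e$ is a bijection of $E$.
\item[(D2)] The right $R$-module $S_\delta$ is injective.
\item[(D3)] For each $e\in E$, the function $S_e\to\Hom_R(S_{\overline e},S_\delta)$ given by $x\mapsto(w\mapsto xw+\delta)$ is bijective.
\end{enumerate}
\end{definition}

If $S$ is a ring then this says that $S$ is right self-injective. If $S$ is idempotent then only (D1) remains. In that case the notion is the familiar one from the theory of quantales, and is closely related to the reflexive semirings of Cohen, Gaubert and Quadrat \cite{CGQ}. A finite anti-involutive semiring in the sense of \cite{WJK} has the dualising element $\overline1$.

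Two semirings are \textit{Morita equivalent} if their categories of modules are equivalent. As for rings, this holds if and only if one is the endomorphism semiring of a finitely generated projective generator over the other \cite{KN}.

\begin{theorem}
\label{thm_class}
The following conditions on a right noetherian semiring $S$ are equivalent.
\begin{enumerate}
\item $S$ is right exact.
\item $S$ is exact.
\item $S$ is right self-injective.
\item $S$ is Morita equivalent to a semiring with a dualising element.
\end{enumerate}
\end{theorem}
\begin{proof}
The first three conditions are equivalent by Theorem~\ref{thm_main}.

Suppose that a semiring $T$ has a dualising element $\delta$, and put $U=T_\delta$. Send $x\in T$ to the function that maps $w$ to $xw+\delta$ if $(xw)^0\leq\delta$, and to $\infty$ otherwise. This defines a linear function $T\to D_U(T)$, which is bijective by (D1) and (D3). So $T$ is right self-injective by (D2) and Proposition~\ref{prop_dual}. Its finitely generated projective modules are therefore injective. Hence (4) implies (3).

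Now assume (1), and keep the notation from the proof of Theorem~\ref{thm_main}. Fix $i$ and write $\eta=\varepsilon_{\nu(i)}$. The elements of $J_i\varepsilon_j$ are the character functions on $\varepsilon_jS\eta$. Let $u_i\in J_i\eta$ be the idempotent of level $\eta^0$. The group $V_i$ of elements of $J_i\eta$ with idempotent part $u_i$ is $\Hom_{\mathbb Z}(R_\eta,\mathbb Q/\mathbb Z)$, an injective right $R_\eta$-module.

An idempotent $e\in J_i\varepsilon_j$ has a level $\widehat e\in\varepsilon_jE\eta$, which is the largest element of $\varepsilon_jE\eta$ with $e\widehat e\leq u_i$. By Step~2, $e\mapsto\widehat e$ is an order-reversing bijection $\varepsilon_iE\varepsilon_j\to\varepsilon_jE\eta$. The function $\phi\mapsto(w\mapsto\phi w+u_i)$ is the adjunction isomorphism
\[
(J_i\varepsilon_j)_e=\Hom_{\mathbb Z}\bigl((\varepsilon_jS\eta)_{\widehat e},\mathbb Q/\mathbb Z\bigr)\longrightarrow\Hom_{R_\eta}\bigl((\varepsilon_jS\eta)_{\widehat e},V_i\bigr).
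\]
The retraction $J_i\to X_i$ fixes all idempotents, so these properties pass to $X_i$. That is, $U_i=(\varepsilon_iS\eta)_{u_i}$ is an injective right $R_\eta$-module, and $x\mapsto(w\mapsto xw+u_i)$ is a bijection
\begin{equation}
\label{eq_pair}
(\varepsilon_iS\varepsilon_j)_e\longrightarrow\Hom_{R_\eta}\bigl((\varepsilon_jS\eta)_{\widehat e},U_i\bigr).
\end{equation}

By \eqref{eq_one}, the projective module $X_1\oplus\dotsb\oplus X_k$ is a generator. Its endomorphism semiring $T$ consists of the matrices whose $(i,j)$ entry lies in $\varepsilon_iS\varepsilon_j$. Let $\delta\in T$ have $u_i$ in each position $(i,\nu(i))$, and the largest available idempotent in every other position. For $e\in T^0$, the $(j,\nu(i))$ entry of $\overline e$ is then $\widehat{e_{ij}}$. This gives (D1), and also shows that $\overline\delta$ is the identity $z$ of $T^0$.

Let $R_0=\prod_iR_{\varepsilon_i}$, viewed as a diagonal subring of $T_z$. Then $U_0=\prod_iU_i$ is an injective right $R_0$-module. Let $\chi\colon T_\delta\to U_0$ select the entries in positions $(i,\nu(i))$. By \eqref{eq_pair}, the function $x\mapsto\bigl(w\mapsto\chi(xw+\delta)\bigr)$ is a bijection
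\begin{equation}
\label{eq_pair2}
T_e\longrightarrow\Hom_{R_0}(T_{\overline e},U_0)
\end{equation}
for every $e\in T^0$. Taking $e=\delta$ gives $T_\delta\cong\Hom_{R_0}(T_z,U_0)$ as right $T_z$-modules, which proves (D2). It also shows that composition with $\chi$ identifies $\Hom_{T_z}(T_{\overline e},T_\delta)$ with $\Hom_{R_0}(T_{\overline e},U_0)$. So \eqref{eq_pair2} gives (D3).
\end{proof}

The ring $R$ in an exact semiring need not itself be exact, so the theorem cannot be reduced to a statement about exact rings and idempotent semirings separately.

\begin{example}
\label{ex_morita}
Let $R$ be a right artinian ring, and $U$ an $R$-bimodule such that $U_R$ is finitely generated and injective and the left action identifies $R$ with $\End(U_R)$. For instance, $R$ can be any non-zero finite-dimensional algebra and $U$ its vector space dual. Let $S$ be the disjoint union of $U$ and $R$. Keep the given operations, and put $u+r=r$ and $uu'=0_U$ for $u,u'\in U$ and $r\in R$. Then $S$ is a right noetherian semiring with idempotents $0_U<0_R$, and $0_U$ is dualising. So $S$ is exact.
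\end{example}

\section{Kernels, row spaces and column spaces}
\label{sec_kernels}
Over a proper quotient of a principal ideal domain, the orthogonal complement of $\row(A)$ is isomorphic to the quotient by $\row(A)$ \cite[Section~4]{WJK}. For semirings, the quotient must be replaced by the amalgam $C(A)$ of two copies of $S^{1\times n}$ along $\row(A)$. This is the quotient of $S^{1\times n}\times S^{1\times n}$ by the congruence generated by the pairs $\bigl((x,0),(0,x)\bigr)$ with $x\in\row(A)$.

\begin{corollary}
\label{cor_kernels}
Let $S$ be right noetherian and right exact, and let $A\in S^{m\times n}$.
\begin{enumerate}
\item The functor $M\mapsto M^*$ is a duality between the finitely generated right modules and the finitely generated left modules.
\item Taking kernels is an order-reversing bijection from the submodules of $S^{1\times n}$ to the congruences on $S^{n\times1}$.
\item The kernel $K=\Ker\row(A)$ is the column space of a matrix with $2n$ rows, and $K\cong C(A)^*$ and $C(A)\cong K^*$.
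\item If $\delta$ is dualising and $U=S_\delta$, then there are additive isomorphisms $\row(A)\cong D_U(\col(A))$ and $C(A)\cong D_U(K)$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm_main} every finitely generated module is isomorphic to a row or column space, so (E1) and (E2) give (1). Every submodule of $S^{1\times n}$ is a row space, and is determined by its kernel by (E1). Every quotient of $S^{n\times1}$ embeds in a free module, so every congruence is a kernel. This proves (2).

The kernel $K$ is a submodule of $S^{2n\times1}$, so it is finitely generated. A linear function on $C(A)$ is a pair $(v,v')$ of columns that agree on $\row(A)$. So $C(A)^*\cong K$, and (1) completes the proof of (3). For (4), combine $S\cong D_U(S)$ with \eqref{eq_adj}.
\end{proof}

Part (4) gives a single description of kernels, and of the relation between row and column spaces. The lattice of idempotents is turned upside down, and each group is replaced by its dual. For rings only the groups are visible, and for idempotent semirings only the lattice.

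Call a finite additively regular semiring $S$ \textit{Frobenius} if $S\cong S^+$ as right modules. For rings this agrees with the usual definition \cite{Wood}. The next theorem is a semiring counterpart of the equality of row rank and column rank.

\begin{theorem}
\label{thm_count}
A finite semiring $S$ is Frobenius if and only if $|\row(A)|=|\col(A)|$ for every matrix $A$ over $S$. A finite semiring is exact if and only if it is Morita equivalent to a Frobenius semiring.
\end{theorem}
\begin{proof}
If $S\cong S^+$ then $S$ is right self-injective, so $\row(A)\cong\col(A)^*\cong\col(A)^+$. This set has the same size as $\col(A)$.

Conversely, suppose that row and column spaces always have equal size. Given $A$, let $B$ be the matrix whose rows are the vectors $\phi A$ for $\phi\in\col(A)^*$, where $\phi$ is applied to each column. Then $\row(B)\cong\col(A)^*$. The rows of $A$ are among those of $B$, so $Av\mapsto Bv$ is a bijection $\col(A)\to\col(B)$. Hence $|\row(A)|=|\row(B)|=|\col(A)^*|$, and $S$ is right exact.

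By Theorem~\ref{thm_main}, every finite module $M$ is now a column space. Therefore
\[
|\Hom_S(M,S)|=|M|=|M^+|=|\Hom_S(M,S^+)|.
\]
We use Lov\'asz's counting argument \cite{Lov}. Sorting homomorphisms by their kernels, induction on $|M|$ shows that $M$ has equally many embeddings in $S$ and in $S^+$. Taking $M=S$ gives $S\cong S^+$.

For the last claim, let $S$ be finite and exact. Repeat Step~2 of Theorem~\ref{thm_main} with $|\varepsilon_iS\varepsilon_j|$ in place of $c(i,j)$. This gives $X_i=J_i$ for all $i$. So in the semiring $T$ from Theorem~\ref{thm_class}, the $i$th row is the character dual of the $\nu(i)$th column, and $T\cong T^+$. The converse holds because self-injectivity is Morita invariant.
\end{proof}

\section{Boolean and tropical semirings}
\label{sec_beyond}
For a monoid $M$, let $\mathbb BM$ be the semiring of all subsets of $M$ under union and setwise product. Wilding \cite{Wil} proved that $\mathbb BM$ is exact when $M$ is a group, and asked whether the converse holds. The question is repeated in \cite[Section~5]{Shi}. The answer is yes, with no finiteness hypothesis.

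\begin{theorem}
If $\mathbb BM$ is exact then $M$ is a group.
\end{theorem}
\begin{proof}
We identify elements of $M$ with singletons. Suppose that $s_1a=s_2a=t$ in $M$, and put
\[
A=\begin{bmatrix}a&1&1\\0&1&0\\0&0&1\end{bmatrix}\qquad\text{and}\qquad x=\begin{bmatrix}t&s_2&s_1\end{bmatrix}.
\]
Let $Av=Av'$, so that $v_2=v_2'$, $v_3=v_3'$ and $av_1'\subseteq av_1\cup v_2\cup v_3$. If $w\in v_1'$ then $tw=s_1aw=s_2aw$ lies in $tv_1\cup s_2v_2\cup s_1v_3$. Hence $xv'\subseteq xv$, and by symmetry $xv'=xv$. By (E1) we have $x=uA$ for some row $u$. The set $u_1$ is non-empty because $u_1a=t$, and it is contained in both $\{s_1\}$ and $\{s_2\}$. So $s_1=s_2$.

Right multiplication by any $a\in M$ is therefore injective on $\mathbb BM$. Applying (E2) to the $1\times1$ matrix $a$ gives $1\in aM$. Every element of $M$ has a right inverse, so $M$ is a group.
\end{proof}

A finite-dimensional algebra over a field is noetherian, so by Theorem~\ref{thm_main} it is exact on both sides or on neither. Here the tropical semiring does not behave like a field. We write it multiplicatively, as $\mathbb T=[0,\infty)$ with $a\oplus b=\max\{a,b\}$ and the usual product. It is exact by \cite[Theorem~1.1]{Shi}.

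The example below is a corner of a tropical quantum exterior algebra. The idea of breaking symmetry by a non-invertible twist is borrowed from the one-sided pseudo-Frobenius ring of Dischinger and M\"uller \cite{DM}.

\begin{theorem}
\label{thm_tropical}
There is a $\mathbb T$-algebra $S$, generated by four elements as a $\mathbb T$-module, that is left exact but not right exact. It has an ideal with cube zero, which is the preimage of $0$ under a surjection $S\to\mathbb T$.
\end{theorem}
\begin{proof}
Let $\Lambda$ be the $\mathbb T$-algebra with basis $1,p,q,pq$ and relations $p^2=q^2=0$ and $qp=2pq$. In coordinates,
\[
(a,b,c,d)(a',b',c',d')=(aa',\ ab'\oplus ba',\ ac'\oplus ca',\ ad'\oplus da'\oplus bc'\oplus2cb').
\]
The element $\varepsilon=(1,1,0,0)$ is a projection. Put
\[
S=\varepsilon\Lambda\varepsilon=\{(a,b,c,d):b\geq a,\ d\geq2c\}.
\]
This is spanned by $\varepsilon$, $p$, $q\oplus2pq$ and $pq$. The first coordinate is a surjection $S\to\mathbb T$, and the ideal on which it vanishes has cube zero.

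Make $S^\vee=\Hom_{\mathbb T}(S,\mathbb T)$ a left $S$-module by $(s\phi)(u)=\phi(us)$. Left $S$-linear functions from a module $N$ to $S^\vee$ correspond to $\mathbb T$-linear functions $N\to\mathbb T$. A row space in $S^{1\times n}$ is a finitely generated $\mathbb T$-submodule of $\mathbb T^{4n}$. As $\mathbb T$ is exact, every $S$-linear function from a row space to $S^\vee$ extends to $S^{1\times n}$. So for left exactness it is enough to show that $S$ is a retract of $S^\vee$.

Let $\lambda\colon\Lambda\to\mathbb T$ be the last coordinate. Every element of $S^\vee$ extends to $\Lambda$, so it has the form $u\mapsto\lambda(uw)$ for some $w=(a,b,c,d)\in\Lambda$. Its values on the four generators of $S$ are
\[
d\oplus c,\qquad c,\qquad2(a\oplus b),\qquad a.
\]
These values determine, and are determined by, $\varepsilon w=(a,a\oplus b,c,d\oplus c)$. Hence $S^\vee\cong\varepsilon\Lambda$ as left $S$-modules. Right multiplication by $\varepsilon$ retracts $\varepsilon\Lambda$ onto $S$.

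To see that (E1) fails, put $\eta=(1,2,0,0)\in S$ and
\[
A=\begin{bmatrix}\eta&0\\\varepsilon&pq\end{bmatrix},\qquad x=\begin{bmatrix}\varepsilon&0\end{bmatrix}.
\]
If $v_1=(a,b,c,d)\in S$ then $\eta v_1=(a,b\oplus2a,c,d)$, while $v_1\oplus pq\,v_2$ has second coordinate $b$. So $Av$ determines $v_1=xv$. Suppose that $x=uA$. Then $u_2\,pq=0$, so $u_2$ has first coordinate $0$. Since $u_1\eta\oplus u_2=\varepsilon$, the first coordinate of $u_1$ is $1$. But then $u_1\eta$ has second coordinate at least $2$, whereas $\varepsilon$ has second coordinate $1$. This is a contradiction.
\end{proof}

\section{Remarks and open questions}
\label{sec_remarks}
We have not classified all exact semirings. In particular the tropical semiring is not noetherian in our sense. It has only two ideals, is exact, and has infinitely many idempotents, so the noetherian condition in Theorem~\ref{thm_main} cannot be imposed on ideals alone. Theorem~\ref{thm_tropical} shows that it cannot be replaced by finite generation over a semifield either. That example has zero divisors, and it would be interesting to know whether symmetry returns for tropical algebras without them.

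Corollary~\ref{cor_kernels} answers the question on kernels in \cite{WJK} only for noetherian semirings, which among the anti-involutive semirings means the finite ones. For infinite idempotent semirings it is natural to ask for an analogue of Theorem~\ref{thm_class} in which the dualising element is allowed to lie in a completion.

Finally, Theorem~\ref{thm_main} contains the classical theorem on quasi-Frobenius rings, but it gives nothing new about rings under weaker chain conditions. Faith's conjecture that a semiprimary right self-injective ring is quasi-Frobenius \cite{NY} is not addressed here. Theorem~\ref{thm_tropical} says only that the corresponding symmetry of exactness fails when the residue division ring is replaced by the tropical semifield.

\end{document}
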